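# A short proof of Shulman's theorem on structural and material set theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman proved that the well-founded extensional accessible pointed graphs in a constructively well-pointed Π-pretopos with a natural numbers object form a model of material set theory, and that ten further axioms transfer from the category to the model. We give a short, self-contained proof of the full theorem. It uses no bisimulations and no iterated quotients. A single comprehension lemma for indexed families replaces the graphs built separately for the individual axioms.

## 1. Introduction

### Previous results

Cole [2], Mitchell [7] and Osius [8] constructed models of membership-based, or *material*, set theory from well-pointed toposes. Shulman's omnibus theorem [10, §8] extends this to an intuitionistic and predicative setting. The only proof of the full theorem that I know is Shulman's, of which an earlier version appears in [11].

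The difficulty is that a graph assembled from extensional graphs need not be extensional. Without power objects or further axiom schemas, no general construction of extensional quotients is known. Shulman's proof has three stages.

1. It develops a theory of simulations and bisimulations.
2. It constructs extensional quotients of graphs that are extensional from depth $n$ downwards. This takes an external induction on $n$, with a case analysis in the inductive step.
3. It builds and checks separate graphs for pairs, unions, cartesian products, function sets, fullness, power sets, transitive closures and collection.

### What is new

The contribution is a simpler proof. We work with graphs in which the part below each node is well-founded and extensional, and call them *atlases*. This condition is local, so it survives disjoint sums and passage to the total space of a family.

One quotient makes an atlas extensional (Lemma 2). Adding a whole layer of new nodes to the result gives an atlas again (Lemma 3). Hence an indexed family $(a_j)$ of sets and a relation $R$ yield another *indexed family*
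$$b_i=\{a_j\mid R(i,j)\}.$$

Because the output has the same form as the input, nested constructions such as sets of sets of ordered pairs need no further work with graphs. This removes the induction and case analysis of stage 2, and the constructions of stage 3. Stage 1 is unnecessary: the axiom of extensionality follows at once from the same quotient.

### Credit for the ingredients

The quotient by isomorphism of cones and the forward half of Lemma 1 occur in [10]. De Jong, Kraus, Nordvall Forsberg and Xu [3] use such a quotient, and the adjunction of a top node, to construct unions and singletons in univalent type theory.

Deriving the axioms from one set-formation principle goes back to Rieger [9]. Aczel [1] applies this strategy to graphs (see also Ju [6]), and it underlies algebraic set theory [5]. Helfer [4] combines the graph construction with algebraic set theory inside a topos. These treatments have an ambient set theory, universe or category of classes, which is not available here. We use no result from any of these papers.

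## 2. The theorem

All reasoning is intuitionistic, and all schemas allow parameters.

A *Π-pretopos* is a locally cartesian closed pretopos. It is *constructively well-pointed* if:

- **(a)** a monomorphism into $X$ through which every map $1\to X$ factors is invertible;
- **(b)** every epimorphism onto $1$ splits;
- **(c)** if $1=A\cup B$, then $A=1$ or $B=1$;
- **(d)** there is no map $1\to0$.

Fix such a category $\mathbf S$, with a natural numbers object $N$. An *element* $x:X$ is a map $1\to X$. We speak of objects, elements and subobjects in $\mathbf S$. The words *set*, *member* and *subset* are reserved for the model.

### The model

A *graph* is an object $G$ with a relation ${\prec}\subseteq G\times G$. Its elements are *nodes*, and $x$ is a *child* of $y$ if $x\prec y$. A subobject is *inductive* if it contains every node all of whose children it contains. The graph is *well-founded* if every inductive subobject is all of $G$. It is *extensional* if nodes with the same children are equal.

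Write $x\le y$ if there is a path $x=x_n\prec\dots\prec x_0=y$ for some $n:N$, possibly zero. The *cone* $G/y$ is the induced graph on $\{x\mid x\le y\}$, with root $y$. Isomorphisms of cones preserve roots.

A *set* is a well-founded extensional graph $a$ with a root $\star$ such that $x\le\star$ for every node $x$. Equality of sets means isomorphism of rooted graphs, and $b\in a$ means that $b\cong a/x$ for some $x\prec\star$. Membership respects this equality. Call the resulting structure $\mathbb V$. Each formula about $\mathbb V$ abbreviates an isomorphism-invariant first-order formula about $\mathbf S$.

### The axioms

We use the axioms of [10], and recall those whose formulation matters. A relation from $X$ to $Y$ is *entire* if everything in $X$ is related to something in $Y$.

On the material side:

- *Infinity* asserts that there is a smallest set $\omega$ containing $\emptyset$ and closed under $x\mapsto x\cup\{x\}$. *Induction* is induction over $\omega$ for all formulas.
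- *Set-induction* is $\in$-induction for all formulas. *Foundation* is its restriction to $\Delta_0$-formulas.
- *Transitive closure* says that each set is a subset of a smallest transitive set.
- *Mostowski's principle* says that each well-founded extensional relation on a set is isomorphic to $\in$ on a transitive set.
- *Fullness* says that for all $a,b$ there is a set of entire relations from $a$ to $b$ such that every entire relation from $a$ to $b$ includes one of them.
- *Collection* says that if $\forall x\in a\,\exists y\,\varphi$, then some $b$ satisfies both $\forall x\in a\,\exists y\in b\,\varphi$ and $\forall y\in b\,\exists x\in a\,\varphi$.
- *Replacement* says that if $\forall x\in a\,\exists!y\,\varphi$, then $\{y\mid\exists x\in a\,\varphi\}$ exists.
- *Choice* says that every set of inhabited sets has a choice function.

On the structural side, $\psi$ ranges over first-order formulas about objects and arrows, without equality of objects. A subscript denotes a fibre.

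- *Separation* says that each $\psi(x)$, for $x:X$, defines a subobject of $X$.
- *Induction* is induction over $N$ for all $\psi$. *Extensional well-founded induction* is induction over any well-founded extensional graph for all $\psi$.
- *Fullness* says that for all $X,Y$ there is $R\subseteq M\times X\times Y$ such that each $R_m$ is entire and each entire relation from $X$ to $Y$ includes some $R_m$.
- *Collection* has two clauses that we use. First, if $\forall u{:}U\,\exists X\,\psi(u,X)$, then there are an epimorphism $p:W\to U$ and an object $X$ over $W$ with $\psi(p(w),X_w)$ for all $w$. Second, if $X,Y$ lie over $U$ and $\forall u\,\exists f{:}X_u\to Y_u\,\psi(u,f)$, then there are an epimorphism $p:W\to U$ and a map $f:p^*X\to p^*Y$ over $W$ with $\psi(p(w),f_w)$ for all $w$.
- *Replacement of contexts* concerns finite lists $\Theta$ of objects and arrows of a fixed shape. If for each $u:U$ there is a $\Theta$ with $\psi(u,\Theta)$, unique up to unique isomorphism, then there is a $\Theta$ in $\mathbf S/U$ with $\psi(u,\Theta_u)$ for all $u$.

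**Theorem (Shulman).** *The structure $\mathbb V$ satisfies extensionality, empty set, pairing, union, $\Delta_0$-separation, exponentiation, infinity, foundation, transitive closure and Mostowski's principle. Moreover:*

| If $\mathbf S$ satisfies | then $\mathbb V$ satisfies |
|---|---|
| fullness | fullness |
| existence of power objects | power set |
| separation | separation |
| collection | collection |
| replacement of contexts | replacement |
| Booleanness | excluded middle for $\Delta_0$-formulas |
| excluded middle for all formulas | excluded middle for all formulas |
| induction | induction |
| every epimorphism splits | choice |
| extensional well-founded induction | set-induction |

## 3. Preliminaries

### Reasoning with elements

Call a condition on elements *bounded* if it is built from equations and membership in given subobjects, using connectives and quantifiers over the elements of given objects. Its usual interpretation in a Heyting category is a subobject whose elements are exactly those satisfying the condition.

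To see this, first apply (a) to $A\cap B\to A$. It shows that inclusion of subobjects can be tested on elements. Finite limits have the expected elements. So do images, unions and $0$, by (b)–(d) and stability under pullback. Finally, $y$ lies in $\forall_f A$ exactly when $f^{-1}(y)\subseteq A$, which can be tested on elements. Implication is the case of monic $f$. The claim follows by induction on the condition.

We may therefore argue with elements as usual. For example, a relation that is entire and single-valued on elements is the graph of a map.

Local cartesian closure also lets us quantify over maps between the fibres of given families, since these maps are the elements of an exponential in a slice. A path of length $n$ is a map $\{0,\dots,n\}\to G$ satisfying a bounded condition. Thus $\le$ is a subobject of $G\times G$. Its fibres are the cones, so
$$x\approx y\quad:\Longleftrightarrow\quad G/x\cong G/y$$
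also defines a subobject of $G\times G$.

### Cones and well-foundedness

A subobject of a graph is *initial* if it contains all children of its nodes. By induction along paths, $G/x$ is the smallest initial subobject containing $x$. Cones computed in an initial subgraph agree with those computed in $G$. Initial subgraphs inherit extensionality.

Write $x<y$ if $x\le z\prec y$ for some $z$. Then $x\le y$ if and only if $x=y$ or $x<y$. The subobject $\{x\mid x<y\}$ is initial and depends only on the children of $y$.

**(W1)** *An initial subgraph $D$ of a well-founded graph $G$ is well-founded.* If $T$ is inductive in $D$, then $\{x\mid x\in D\Rightarrow x\in T\}$ is inductive in $G$.

**(W2)** *A graph whose cones are all well-founded is well-founded.* An inductive subobject meets each cone in an inductive subobject, so it contains each cone.

**(W3)** *In a well-founded graph, $x<x$ never holds.* If $x\le z\prec x$, then $z<z$. Hence $\{x\mid\neg(x<x)\}$ is inductive.

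## 4. Four lemmas

**Lemma 1.** *A well-founded graph $G$ is extensional if and only if $G/x\cong G/y$ implies $x=y$. Sets have no automorphisms other than the identity.*

*Proof.* Let $G$ be extensional and let $f:G/x\to G/y$ be an isomorphism. If $f$ fixes all children of $z$, then $z$ and $f(z)$ have the same children, so $f(z)=z$. By (W1), $f$ fixes every node. This gives $x=y$, and also the last assertion.

Conversely, suppose that $x$ and $y$ have the same children. Put
$$D=\{z\mid z<x\}=\{z\mid z<y\}.$$
By (W3), the two cones are the disjoint sums $D+\{x\}$ and $D+\{y\}$. In each, the only edges not inside $D$ run from the common children to the root. So the identity of $D$ extends to an isomorphism $G/x\cong G/y$, and the hypothesis gives $x=y$. ∎

An **atlas** is a graph all of whose cones are sets. In an atlas, write $[x]$ for the cone at $x$. By definition,
$$\text{the members of }[x]\text{ are exactly the }[y]\text{ with }y\prec x.\tag{1}$$
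The disjoint sum of two atlases is an atlas. Every well-founded extensional graph is an atlas, by (W1). In such a graph, Lemma 1 gives
$$[x]=[y]\iff x=y,\qquad [x]\in[y]\iff x\prec y.\tag{2}$$

**Lemma 2 (collapse).** *Every atlas $G$ has a map $q$ to a well-founded extensional graph $Q$ such that $[q(x)]=[x]$ for all $x$.*

*Proof.* Let $q:G\to Q$ be the quotient by $\approx$, and let the edges of $Q$ be the images of the edges of $G$. Then
$$\text{the children of }q(x)\text{ are exactly the }q(y)\text{ with }y\prec x.\tag{3}$$
Indeed, a child of $q(x)$ has the form $q(y')$ with $y'\prec x'\approx x$. An isomorphism $G/x'\cong G/x$ carries $y'$ to some $y\prec x$ with $y\approx y'$.

Since $q$ preserves paths, it restricts to a map $G/x\to Q/q(x)$. This map is surjective, because its image contains $q(x)$ and is initial by (3). It is injective, by Lemma 1 applied to $G/x$. It reflects edges, by (3) and injectivity. Thus $G/x\cong Q/q(x)$.

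It follows from (W2) that $Q$ is well-founded. If $Q/q(x)\cong Q/q(y)$, then $x\approx y$, so $q(x)=q(y)$. By Lemma 1, $Q$ is extensional. ∎

A **family** of sets $(a_j)_{j:J}$ is given by a map $g$ from $J$ to an atlas, with $a_j=[g(j)]$. Families can be reindexed along any map. Each set gives a constant family. Families over $J$ and $K$ combine into one over $J+K$, by taking the sum of their atlases.

**Lemma 3 (comprehension).** *For every family $(a_j)_{j:J}$ and every subobject $R\subseteq I\times J$, there is a family $(b_i)_{i:I}$ with*
$$b_i=\{a_j\mid R(i,j)\}.$$
*In particular, taking $I=1$, the set $\{a_j\mid j\in T\}$ exists for each subobject $T\subseteq J$.*

*Proof.* By Lemma 2, we may assume that the family is given by $g:J\to G$ with $G$ well-founded and extensional. Let $H=G+I$ have the edges of $G$, together with $g(j)\prec i$ whenever $R(i,j)$. An inductive subobject of $H$ contains $G$, and hence also $I$. So $H$ is well-founded, as are its cones.

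The cones at nodes of $G$ are unchanged. The cone at $i:I$ consists of $i$ and the nodes $z<i$, all of which lie in $G$. Two such nodes $z$ with the same children are equal, since $G$ is extensional. No such $z$ has the same children as $i$, since that would give $z<z$. Hence $H/i$ is extensional.

So $H$ is an atlas. By (1), $b_i=[i]$ has the required members. ∎

**Lemma 4.** *If $\varphi$ is a $\Delta_0$-formula and $(a^1_i),\dots,(a^k_i)$ are families over $I$, then $\varphi(a^1_i,\dots,a^k_i)$ defines a subobject of $I$.*

*Proof.* Taking a sum, assume that all the families use one atlas. There, $[x]=[y]$ means $x\approx y$, and $[x]\in[y]$ means that $x\approx z$ for some $z\prec y$. By (1), a quantifier over the members of $[y]$ amounts to a quantifier over the children of $y$. So $\varphi$ becomes a bounded condition. ∎

## 5. Proof of the theorem

For a set $a$, let $|a|$ be the object of children of its root, and put $a_i=a/i$ for $i:|a|$. By (1) and (2), this family lists the members of $a$ *without repetition*: $a_i=a_j$ implies $i=j$.

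Every set written with braces below exists by Lemma 3.

### Basic axioms

**Extensionality.** Suppose that $a$ and $b$ have the same members. Apply Lemma 2 to their disjoint sum. This gives $a=[x]$ and $b=[y]$ for nodes of one well-founded extensional graph. By (2), $x$ and $y$ have the same children. So $x=y$, and $a=b$.

**Empty set, pairing and union.** For the first two, apply Lemma 3 to families over $0$ and $1+1$. The union of $a$ is $\{[x]\mid\exists y\,(x\prec y\prec\star)\}$, where $x,y$ range over the nodes of $a$.

**Separation.** The required set is $\{a_i\mid\varphi(a_i)\}$. The condition on $i$ defines a subobject by Lemma 4 if $\varphi$ is $\Delta_0$. It does so for every $\varphi$ if $\mathbf S$ satisfies separation.

**Foundation and set-induction.** Suppose that $\varphi$ holds of a set whenever it holds of all its members. Let $a$ be a set. By (1), the condition $\varphi([x])$ holds at a node of $a$ whenever it holds at all its children.

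If $\varphi$ is $\Delta_0$, this condition defines an inductive subobject by Lemma 4, and so holds everywhere. For general $\varphi$, extensional well-founded induction gives the same conclusion. At the root we obtain $\varphi(a)$.

**Excluded middle.** By Lemma 4, a $\Delta_0$-formula with parameters defines a subobject of $1$. If this subobject has a complement, (c) decides the formula. An arbitrary instance of excluded middle in $\mathbb V$ is itself an instance of excluded middle in $\mathbf S$.

**Transitive closure.** The set $t=\{[x]\mid x<\star\}$, formed from the nodes of $a$, is transitive and includes $a$, by (1). Let $u\supseteq a$ be transitive. The subobject of nodes satisfying "$x=\star$ or $[x]\in u$" exists by Lemma 4. It is initial and contains the root, so it contains every node. By (W3), $t\subseteq u$.

**Infinity and induction.** Regard $N$ as a graph under its usual strict order. It is extensional by trichotomy. It is well-founded because, for an inductive $T$, ordinary induction on $n$ shows that all $m<n$ lie in $T$. By (1),
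$$[0]=\emptyset,\qquad[n+1]=[n]\cup\{[n]\}.$$
So $\omega=\{[n]\mid n:N\}$ contains $\emptyset$ and is closed under successor.

If $u$ is another such set, the condition $[n]\in u$ defines a subobject of $N$ by Lemma 4. This subobject contains $0$ and is closed under successor, so $\omega\subseteq u$. If $\mathbf S$ satisfies induction, applying it to $\varphi([n])$ gives material induction for $\varphi$.

**Power set.** Suppose that $|a|$ has a power object $P$. Lemma 3 gives the family $b_m=\{a_i\mid i\in m\}$ over $P$, and then the set $\{b_m\mid m:P\}$. Each $b_m$ is a subset of $a$. Conversely, if $c\subseteq a$, the condition $a_i\in c$ defines a subobject by Lemma 4. If $m$ names that subobject, then $c=b_m$.

### Axioms about relations

Given families $(c_i)$ and $(d_i)$ over $I$, combine them over $I+I$ and relate each $i$ to its two copies. Lemma 3 shows that the sets $\{c_i,d_i\}$ form a family. Using this three times, so do the ordered pairs
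$$\langle c_i,d_i\rangle=\{\{c_i\},\{c_i,d_i\}\}.$$
As usual, equal ordered pairs have equal components; this holds intuitionistically.

Let $a,b$ be sets. For a subobject $R\subseteq|a|\times|b|$, put
$$\widehat R=\{\langle a_i,b_j\rangle\mid R(i,j)\}.$$
We record three facts.

- Every relation $r$ from $a$ to $b$ in $\mathbb V$ has this form: by Lemma 4, the condition $\langle a_i,b_j\rangle\in r$ defines a suitable $R$.
- Since the listings have no repetition, $\langle a_i,b_j\rangle\in\widehat R$ if and only if $R(i,j)$. So $R\mapsto\widehat R$ preserves and reflects inclusion, being entire, and being a function.
- For $R\subseteq M\times|a|\times|b|$, the sets $\widehat{R_m}$ form a family by Lemma 3. Hence $\{\widehat{R_m}\mid m:M\}$ is a set.

**Exponentiation.** Take $M=|b|^{|a|}$, and let $R(m,i,j)$ mean $m(i)=j$. Then $\{\widehat{R_m}\mid m:M\}$ is the set of all functions from $a$ to $b$.

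**Fullness.** Take the $M$ and $R$ given by structural fullness for $|a|$ and $|b|$. Then $\{\widehat{R_m}\mid m:M\}$ is the required set.

**Choice.** Suppose that every member of $a$ is inhabited, and put $b=\bigcup a$. By Lemma 4, the condition $b_j\in a_i$ defines an entire relation from $|a|$ to $|b|$. Splitting its projection to $|a|$ gives a function $F$ included in it. Then $\widehat F$ is a choice function for $a$.

**Mostowski's principle.** Let $\widehat R$ be a well-founded extensional relation on $a$ in $\mathbb V$, and let $X$ be the graph $(|a|,R)$. It is extensional because $\widehat R$ is and the listing has no repetition.

If $T$ is inductive in $X$, then $\{a_i\mid i\in T\}$ is inductive for $\widehat R$. It therefore equals $a$, so $T=X$. Thus $X$ is well-founded.

The cones $X/i$ now form a family, and $t=\{X/i\mid i:X\}$ is transitive by (1). By (2), the set $\{\langle a_i,X/i\rangle\mid i:X\}$ is an isomorphism from $(a,\widehat R)$ to $(t,\in)$.

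### Collection and replacement

In the language of $\mathbf S$, a rooted graph is a list
$$\Theta=(X,\ E,\ s,t:E\to X,\ r:1\to X)$$
with $s,t$ jointly monic.

Suppose that a list of this shape in $\mathbf S/W$ has sets as all its fibres. Then *these fibres form a family*. Indeed, $s,t$ are jointly monic on the total objects, because edges with the same endpoints lie in the same fibre. Each fibre is initial in the total graph, so each cone of the total graph is a cone of a fibre. The total graph is therefore an atlas, and the section $r:W\to X$ gives the family $(\Theta_w)_{w:W}$.

Given a set $a$ and a formula $\varphi$, let $\psi(i,\Theta)$ say that $\Theta$ is a set and $\varphi(a_i,\Theta)$ holds.

**Collection.** The hypothesis is $\forall i\,\exists\Theta\,\psi(i,\Theta)$. Apply structural collection to the five quantifiers $\exists X\,\exists E\,\exists s\,\exists t\,\exists r$ in turn, each time pulling back the data already obtained.

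Composing the five epimorphisms gives an epimorphism $p:W\to|a|$ and a list $\Theta$ over $W$ with $\psi(p(w),\Theta_w)$ for all $w$. Since $p$ is surjective on elements, $\{\Theta_w\mid w:W\}$ satisfies both clauses of material collection.

**Replacement.** Now, for each $i$, the list $\Theta$ with $\psi(i,\Theta)$ is unique up to isomorphism. The isomorphism is unique on nodes by Lemma 1, and hence on edges because $s,t$ are jointly monic.

Replacement of contexts gives a list $\Theta$ over $|a|$ with $\psi(i,\Theta_i)$ for all $i$. The required set is $\{\Theta_i\mid i:|a|\}$.

This completes the proof of the theorem. ∎

## 6. A remark on the hypotheses

Shulman asks whether the construction works under weaker assumptions [10, §8]. Apart from exponentiation, the proof above uses local cartesian closure only to show that $\le$ and $\approx$ are subobjects. Structural separation also provides these subobjects. So every conclusion except exponentiation holds, with the same proof, in a constructively well-pointed Heyting pretopos that has a parametrized natural numbers object and satisfies separation.
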